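\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\eK}{\mathsf{K}}
\newcommand{\eE}{\mathsf{E}}
\newcommand{\imm}{\mathrm{i}}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\pa}[1]{\left(#1\right)}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\brak}[1]{\langle#1\rangle}
\newcommand{\wick}[1]{{:}#1{:}}
\newcommand{\dettwo}{\det\nolimits_2}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\arsinh}{arsinh}
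\DeclareMathOperator{\re}{Re}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title[Point Vortex Fluctuations at All Temperatures]{Fluctuations of Neutral Point Vortex Ensembles in the Whole Temperature Range}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{point vortices, central limit theorem, negative temperature, sinh-Poisson equation}

\begin{document}

\begin{abstract}
We determine the fluctuations of the neutral Gibbs ensemble of point vortices on the square torus at every inverse temperature $\beta$ for which it exists, that is for $\beta>-16\pi$.
The vorticity converges to the Energy-Enstrophy Gaussian measure whenever the latter is defined, namely for $\beta>-4\pi^2$.
At $\beta=-4\pi^2$ the lowest modes have order $N^{1/4}$ and a quartic law.
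Below this value the vortices condense into an explicit dipole, with Gaussian fluctuations around it.
We also find the threshold of the Central Limit Theorem for any proportion of signs, in variational form, and we treat the sphere and bounded domains, the latter with no convexity or neutrality assumption at positive temperature.
The proofs combine a bound on partition functions with a new sharp Moser--Trudinger inequality.
\end{abstract}

\maketitle

\section{Introduction}

Onsager's point vortices \cite{onsager} and Kraichnan's Gaussian fields \cite{kraichnan} are the two classical models of statistical equilibrium for the 2D Euler equations. In both, large coherent structures are expected only at negative temperature. This paper describes how the two models are related in that regime.

Let $G$ be the Green function of $-\Delta$ on $\T^2=\R^2/\Z^2$, with zero average. Consider $N$ vortices with positions $x_i$ and intensities $\sigma_i/\sqrt{\gamma N}$, where $\sigma_i=\pm1$, at inverse temperature $\beta$. Their Gibbs measure depends only on $\beta/\gamma$, so we take $\gamma=1$. The Hamiltonian and the vorticity are
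\begin{equation}\label{hamiltonian}
H_N=\frac1N\sum_{i<j}\sigma_i\sigma_jG(x_i,x_j),\qquad
\omega^N=\frac1{\sqrt N}\sum_{i=1}^N\sigma_i(\delta_{x_i}-1).
\end{equation}
Grotto and Romito \cite{gr} proved that for $\beta\geq0$ the law of $\omega^N$ under the Gibbs measure converges to the \emph{energy-enstrophy measure} $\mu_\beta$, the centred Gaussian measure with covariance $(1+\beta G)^{-1}$. They obtained the same result on the sphere. On bounded domains they assumed that the total intensity vanishes, and that either $\beta<8\pi$ or the domain is convex. An earlier result on the disk, for special test functions, is in \cite{bodineau}.

At positive temperature, their bound on partition functions has since been extended to general repulsive kernels and background densities \cite{dg,dgr,wz}. Small negative $\beta$ were reached by Grotto \cite{grotto}, for one species and for the neutral ensemble, and by Delgadino, Gvalani and Rosenzweig \cite{dgr}. The strongest result we know of is \cite{drg}. It bounds the partition function of \emph{one} species on $\T^2$, uniformly in $N$, for all $\beta>-8\pi$, and it reports a determinant limit in a companion paper. Inserted in the H\"older inequality of \cite[Section 3]{grotto}, this bound also covers the neutral ensemble for $\beta>-8\pi$.

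One species collapses at $\beta=-8\pi$. However, $\mu_\beta$ exists for $\beta>-4\pi^2$, the neutral ensemble exists for $\beta>-16\pi$, and $8\pi<4\pi^2<16\pi$. The results above therefore stop before the phase transition of the neutral system. Even at the mean field level, the point where the flat profile ceases to be optimal is described as unknown in \cite[Section 3]{grotto}. We locate it by proving the sharp inequality
\begin{equation}\label{sharp}
\log\int_{\T^2}e^{u}\,dx+\log\int_{\T^2}e^{-u}\,dx\leq\frac1{4\pi^2}\int_{\T^2}|\nabla u|^2dx,\qquad u\in H^1(\T^2).
\end{equation}
Applying the optimal one-species inequality to each term would only give the constant $1/8\pi$.

Our main result, Theorem \ref{thm:neutral}, covers the neutral ensemble at all temperatures. The Central Limit Theorem of \cite{gr} holds exactly when $\beta>-4\pi^2$, and we also identify the fluctuations at the transition and in the condensed phase $-16\pi<\beta<-4\pi^2$. For an arbitrary proportion of signs, Theorem \ref{thm:clt} gives the threshold of the Central Limit Theorem as the best constant in a functional inequality. We do not have a closed formula for that constant for every proportion; see Section \ref{sec:meanfield}.

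\subsection{General Outline and Notation}
Section \ref{sec:torus} treats the torus. The argument has three parts.
\begin{itemize}
\item We write the partition function as a moment of a multiplicative chaos, real or imaginary according to the sign of $\beta$, and apply the Gaussian transport inequality. This gives the mean field bound with an error of order one, and no splitting of the potential is needed. The idea of shifting the field and treating the unshifted chaos as a small rough perturbation comes from the variational method of Barashkov and Gubinelli \cite{bg}.
\item We find all maximisers of the neutral mean field functional and prove that they are non-degenerate. Here we borrow from the theory of minimal and constant mean curvature surfaces: a Jacobi field of Pinkall and Sterling \cite{ps}, the function of Shiffman \cite{shiffman}, and the separation of variables of Abresch \cite{abresch}.
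\item At and beyond the transition, we apply Laplace's method to the four lowest Fourier modes, as Ellis and Newman did for Curie--Weiss models \cite{en}.
\end{itemize}
Sections \ref{sec:sphere} and \ref{sec:domain} treat the sphere and bounded domains. Section \ref{sec:meanfield} compares the results with mean field theory.

Throughout, $D$ is $\T^2$, the round sphere, or a smooth bounded connected domain of $\R^2$, always of area $1$. The space $\HH$ consists of the zero average $H^1$ functions in the first two cases, and is $H_0^1(D)$ in the third. We write $\norm{u}=\norm{\nabla u}_{L^2}$, and $\brak{\cdot,\cdot}$ is the $L^2$ duality. The Green function is $G=\sum_j\lambda_j^{-1}e_j\otimes e_j$, where the $e_j\in\HH$ are real orthonormal eigenfunctions of $-\Delta$. We identify kernels with operators.

Random distributions converge in $H^s(D)$, for any fixed $s<-1$; on a domain one may use $H^s(\R^2)$. A Gaussian field has \emph{precision} $\mathcal A$ on a closed subspace $V\subset L^2$ if it is centred and its covariance is the inverse of the compression of $\mathcal A$ to $V$. By default $V=\dot L^2$, the zero average functions. For a Hilbert--Schmidt operator, $\dettwo(1+T)=\det((1+T)e^{-T})$. When $\beta<0$ we always put $b=-\beta$. Positive constants $c,C$ may change from line to line.

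\section{The Periodic Case}\label{sec:torus}

\subsection{Gibbs Ensembles and the Mean Field Functional}
Let $p_N$ be the fraction of positive signs, and set
\[
Z_{\beta,N}=\int_{D^N}e^{-\beta H_N}dx^N,\qquad d\nu_{\beta,N}=Z_{\beta,N}^{-1}e^{-\beta H_N}dx^N.
\]
Put $\Lambda(u)=\log\int e^{u-\int u}\geq0$. We use the inequality of Lin and Lucia \cite{ll06,ll07} on the square torus,
\begin{equation}\label{onofri}
\Lambda(u)\leq\frac1{16\pi}\norm u^2,\qquad u\in H^1(\T^2),
\end{equation}
whose constant is optimal. For $p\in[0,1]$ define
\begin{equation}\label{bstar}
L_p(u)=p\Lambda(u)+(1-p)\Lambda(-u),\qquad
\frac1{b_*(p)}=\sup_{u\in\HH\setminus\{0\}}\frac{2L_p(u)}{\norm u^2}.
\end{equation}
By \eqref{onofri}, the function $1/b_*$ is convex, Lipschitz and at most $1/8\pi$. Testing with small multiples of $e_1$, and using the optimality of \eqref{onofri}, we get
\begin{equation}\label{bstarbounds}
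8\pi\leq b_*(p)\leq\min\pa{4\pi^2,\frac{8\pi}{\max(p,1-p)}}.
\end{equation}
The neutral mean field functional is
\[
\F(u)=L_{1/2}(u)-\frac1{2b}\norm u^2,\qquad u\in\HH.
\]
Applying \eqref{onofri} to the positive and negative parts of $u$ gives $\Lambda(u)+\Lambda(-u)\leq\norm u^2/16\pi+\int|u|$. Hence, as is known from \cite{os},
\begin{equation}\label{coercive}
\F(u)\leq C-c\norm u^2\qquad\text{if }b<16\pi.
\end{equation}

\subsection{Energy-Enstrophy Measures and Main Results}
For $\beta>-4\pi^2$, the measure $\mu_\beta$ is the law of the Gaussian field with precision $1+\beta G$. Its density with respect to the white noise $\mu_0$ is $Z_\beta^{-1}e^{-\beta\wick E}$, where
\[
\wick E(\omega)=\frac12\sum_j\frac{\brak{\omega,e_j}^2-1}{\lambda_j},\qquad Z_\beta=\dettwo(1+\beta G)^{-1/2}.
\]

\begin{thm}\label{thm:clt}
Suppose that $p_N\to p$. If $\beta>-b_*(p)$, then:
\begin{enumerate}
\item $Z_{\beta,N}\to Z_\beta$;
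\item under $\nu_{\beta,N}$, the field $\omega^N$ converges in law to $\omega\sim\mu_\beta$;
\item jointly with $\omega^N$, the energy $H_N$ converges in law to $\wick E(\omega)$.
\end{enumerate}
If $\beta<-b_*(p)$, then $\liminf N^{-1}\log Z_{\beta,N}>0$. Moreover, $b_*(p)=4\pi^2$ for all $p$ in a neighbourhood of $1/2$, and $b_*(p)>8\pi$ for $0<p<1$.
\end{thm}

The condensed phase is described by elliptic functions. Let $\eK,\eE$ be the complete elliptic integrals of modulus $k\in(0,1/\sqrt2)$, and let $\cn,\cd$ be the Jacobi functions. Put
\begin{gather}
B(k)=16\,\eK\pa{4\eE-(3-2k^2)\eK},\qquad \vartheta(x)=\arcsin\pa{k\cd(4\eK x,k)},\label{defB}\\
u_k(x,y)=2\arsinh\tan\pa{\vartheta(x)+\vartheta(y)},\qquad (x,y)\in\T^2.\label{dipole}
\end{gather}
We shall see that $B$ is an increasing bijection onto $(4\pi^2,16\pi)$. Given probability densities $\rho_\pm$ and a proportion $p$, we write
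\begin{equation}\label{background}
\begin{aligned}
\bar\omega&=p\rho_+-(1-p)\rho_-,\\
C_\rho f&=p\rho_+(f-\brak{f,\rho_+})+(1-p)\rho_-(f-\brak{f,\rho_-}).
\end{aligned}
\end{equation}
Let $\Pi$ be the projection on the Fourier modes $n\in\Z^2$ with $|n|=1$. The \emph{centre} $c_N\in\T^2$ of a configuration is the almost surely unique point such that $\omega^N(\cdot+c_N)$ has positive Fourier coefficients at $n=(1,0)$ and $n=(0,1)$. By translation invariance, $c_N$ is uniform and independent of $\omega^N(\cdot+c_N)$.

\begin{thm}\label{thm:neutral}
Let $N\geq4$ be even and $p_N=1/2$. All limits in law are under $\nu_{\beta,N}$.
\begin{enumerate}
\item[(a)] If $\beta>-4\pi^2$, statements (1)--(3) of Theorem \ref{thm:clt} hold.
\item[(b)] If $\beta=-4\pi^2$, then
\[
\frac{Z_{\beta,N}}N\to\frac\pi{e^2}\prod_{n\in\Z^2,\,|n|>1}\pa{1-|n|^{-2}}^{-1/2}e^{-1/(2|n|^2)}.
\]
The pair $(N^{-1/4}\Pi\omega^N,(1-\Pi)\omega^N)$ converges in law to an independent pair $(\zeta,\omega^\perp)$. Here $\zeta=2\re(z_1e^{2\pi\imm x}+z_2e^{2\pi\imm y})$, where $(z_1,z_2)\in\C^2$ has density proportional to $e^{-(|z_1|^4+|z_2|^4)/4}$. The field $\omega^\perp$ is Gaussian, with precision $1+\beta G$ on $(1-\Pi)\dot L^2$.
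\item[(c)] If $-16\pi<\beta<-4\pi^2$, let $B(k)=-\beta$ and $\rho_\pm=e^{\pm u_k}/\int e^{\pm u_k}$. Then $N^{-1}e^{-N\F(u_k)}Z_{\beta,N}$ has a finite positive limit, and
\[
\omega^N(\cdot+c_N)-\sqrt N\,\bar\omega
\]
converges in law to the Gaussian field with precision $C_\rho^{-1}+\beta G$ on
\[
V=\{f\in\dot L^2:\brak{f,\sin2\pi x}=\brak{f,\sin2\pi y}=0\}.
\]
\item[(d)] If $\beta\leq-16\pi$, then $Z_{\beta,N}=\infty$.
\end{enumerate}
\end{thm}

\subsection{Controlling Partition Functions}\label{ssec:partition}
In this subsection and the next, $D$ is any of the three geometries. Let $K$ be $G$ with finitely many eigenmodes removed, possibly none. Let $\HH_K\subset\HH$ be the closed span of the remaining modes.

A \emph{background} is a pair of probability densities with $\norm{\log\rho_\pm}_{C^1}\leq A$. Under $\PP_\rho$, the positions $x_i$ are independent with densities $\rho_i=\rho_{\sigma_i}$. We set
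\begin{gather*}
\eta^N=\frac1{\sqrt N}\sum_i\sigma_i(\delta_{x_i}-\rho_i),\qquad
U_K=\frac1N\sum_{i<j}\sigma_i\sigma_j\brak{\delta_{x_i}-\rho_i,K(\delta_{x_j}-\rho_j)},\\
L_{p,\rho}(u)=p\log\int e^{u-\brak{u,\rho_+}}\rho_++(1-p)\log\int e^{-u+\brak{u,\rho_-}}\rho_-.
\end{gather*}

\begin{prop}\label{prop:bound}
Let $0<b<b'$ and $\beta>0$. There are $C,N_0$, depending only on $D,K,A,b,b',\beta$, such that for $N\geq N_0$, any signs and any $\phi$ with $\norm\phi_{C^1}\leq A$,
\begin{align}
\log\EE_\rho\,e^{bU_K+\sqrt N\brak{\phi,\eta^N}}&\leq N\sup_{h\in\HH_K}\pa{L_{p_N,\rho}(\phi+h)-\frac{\norm h^2}{2b'}}+C,\label{negbound}\\
\log\EE_\rho\,e^{-\beta U_K}&\leq C.\label{posbound}
\end{align}
\end{prop}

We begin with a deterministic estimate. Let $\mathcal P_0=\{D\}$. Let $\mathcal P_1$ be a finite partition of $D$ into bi-Lipschitz images of a triangle, and obtain $\mathcal P_{\ell+1}$ from $\mathcal P_\ell$ by midpoint subdivision. Cells of $\mathcal P_\ell$ have area comparable to $4^{-\ell}$. By Poincar\'e's inequality, the operator $P_\ell$ of averaging on these cells satisfies $\norm{f-P_\ell f}_{L^1}\leq C2^{-\ell}\norm{\nabla f}_{L^1}$.

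\begin{lem}\label{lem:deterministic}
Given $A,\epsilon>0$, there are $\delta\in(0,1/2)$ and $C$ with the following property. Let $\rho$ be a probability density with $\norm{\log\rho}_{C^1}\leq A$, let $m:\bar D\to\C$ be continuous, and put
\[
X=\int(m-1)\rho,\qquad Y=\sup_{\ell\geq0}2^{-\delta\ell}\norm{P_\ell((m-1)\rho)}_{L^\infty}.
\]
Then, for every real $u\in H^1(D)$,
\begin{align}
\int e^um\rho&\leq e^{X+\epsilon\norm u^2+CY^2}\int e^u\rho\qquad\text{if }m>0,\label{detreal}\\
\Big|\int e^{\imm u}m\rho\Big|&\leq e^{\re X+\epsilon\norm u^2+CY^2}.\label{detimag}
\end{align}
\end{lem}

\begin{proof}
Write $\tau=(m-1)\rho$ and $P_{-1}=0$. For $f\in W^{1,1}$ we have $\int f\tau=\sum_{\ell\geq0}\int(P_\ell f-P_{\ell-1}f)P_\ell\tau$. Therefore
\begin{equation}\label{interpolation}
\Big|\int f\tau\Big|\leq CY\sum_{\ell\geq0}2^{\delta\ell}\min\pa{\norm f_{L^1},2^{-\ell}\norm f_{W^{1,1}}}
\leq C_\delta Y\norm f_{L^1}^{1-2\delta}\norm f_{W^{1,1}}^{2\delta}.
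\end{equation}
We may assume $\brak{u,\rho}=0$, so that $\int e^u\rho\geq1$. Put $t=\norm u$.

For \eqref{detreal}, take $f=e^u/\int e^u\rho-1$. The Moser--Trudinger inequality gives $\int e^{2|u|}\leq Ce^{Ct^2}$. By Cauchy--Schwarz and Poincar\'e, $\norm f_{W^{1,1}}\leq Cte^{Ct^2}$. Since also $\norm f_{L^1}\leq C$, we get $\norm f_{L^1}\leq Ct$. These constants do not depend on $\delta$. As $1+X>0$, \eqref{interpolation} yields
\[
\frac{\int e^um\rho}{\int e^u\rho}=1+X+\int f\tau\leq e^{C\delta t^2}(1+X+C_\delta Yt)\leq e^{C\delta t^2+X+C_\delta Yt}.
\]
We choose $\delta$ with $C\delta\leq\epsilon/2$ and apply Young's inequality to $Yt$.

For \eqref{detimag}, take $f=e^{\imm u}-1$ and $w=\int e^{\imm u}\rho$. Then $\norm f_{W^{1,1}}\leq Ct$, $|w|\leq1$ and $|w-1|\leq Ct$. We have $\int e^{\imm u}m\rho=w+X+\int f\tau$ and $|X|\leq Y$. Moreover,
\[
|w+X|\leq\tfrac12(1+|w+X|^2)\leq1+\re X+CtY+Y^2.
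\]
By \eqref{interpolation}, $|\int f\tau|\leq C_\delta tY$, and we conclude in the same way.
\end{proof}

We use Talagrand's transport inequality \cite{talagrand} in the dual form of Bobkov and G\"otze \cite{bobkov}. Let $\xi$ be a standard Gaussian vector in $\R^n$, let $F\geq0$ be measurable, and let $g(\xi)$ be integrable. Then
\begin{equation}\label{talagrand}
F(x+y)\leq e^{g(x)+|y|^2/2}\ \text{ for all }x,y\in\R^n\quad\Longrightarrow\quad\EE F(\xi)\leq e^{\EE g(\xi)}.
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:bound}]
\emph{Regularisation.} Let $d$ denote the distance. By the Gaussian upper bound for the heat kernel, the kernels of $e^{t\Delta}K$ are bounded by $C(1+|\log d|)$ uniformly in $t>0$. They converge to $K$ off the diagonal as $t\to0$, and their eigenfunction expansions converge uniformly. Truncating these expansions, we obtain finite sums $K'=\sum_jc_j\lambda_j^{-1}e_j\otimes e_j$ over modes of $\HH_K$, with $0\leq c_j\leq1$, which obey the same bound and tend to $K$ off the diagonal. By Fatou's lemma it suffices to prove the estimates for $U_{K'}$, uniformly in $K'$.

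\emph{Gaussian representation.} Let $\Phi=\sum_j(c_j/\lambda_j)^{1/2}\xi_je_j$ and $\Phi_i=\Phi-\brak{\Phi,\rho_i}$. Take $z=\sqrt{b/N}$ for \eqref{negbound}. Take $z=\imm\sqrt{\beta/N}$ and $\phi=0$ for \eqref{posbound}. Set
\[
m_i(x)=\exp\pa{z\sigma_i\Phi_i(x)-\tfrac12z^2\,\EE\Phi_i(x)^2},\qquad
\tilde\rho_i=\frac{e^{\sigma_i\phi}\rho_i}{\int e^{\sigma_i\phi}\rho_i}.
\]
Since $\EE\prod_im_i(x_i)=e^{Nz^2U_{K'}}$, the expectation to be estimated is at most $\EE F(\xi)$, where
\[
F=e^{NL_{p_N,\rho}(\phi)}\prod_i\Big|\int m_i\tilde\rho_i\Big|.
\]
Replacing $\xi$ by $\xi+y$ adds to $|z|\Phi$ a function $h\in\HH_K$ with $\norm h\leq|z||y|$. We apply Lemma \ref{lem:deterministic} to each factor, with $u=\sigma_i(h-\brak{h,\rho_i})$, and call $X_i,Y_i$ the quantities associated with $m_i,\tilde\rho_i$. In the real case we take $\epsilon=\frac1{2b}-\frac1{2b'}$, and in the imaginary case $\epsilon=\frac1{2\beta}$. This gives
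\[
\log F(\xi+y)\leq M+\sum_i(\re X_i+CY_i^2)(\xi)+\frac{|y|^2}2.
\]
Here $M$ is the first term on the right of \eqref{negbound} in the real case, and $M=0$ in the imaginary case. Now $\EE X_i=0$, because $\EE m_i=1$. By \eqref{talagrand}, it remains to show that $\EE Y_i^2\leq C/N$.

\emph{Moments of the chaos.} Fix an even integer $q>3/\delta$. For $Q\in\mathcal P_\ell$, let $M_Q$ be the average of $(m_i-1)\tilde\rho_i$ on $Q$. We write $\EE|M_Q|^q$ as an average over $(y_1,\dots,y_q)\in Q^q$. By inclusion and exclusion, the integrand is $\prod_a\tilde\rho_i(y_a)$ times
\[
\sum_\Gamma\prod_{\{a,a'\}\in\Gamma}\pa{e^{\pm|z|^2\EE[\Phi_i(y_a)\Phi_i(y_{a'})]}-1},
\]
where $\Gamma$ runs over the graphs on $\{1,\dots,q\}$ with no isolated vertex. The covariance is bounded by $C(1+|\log d|)$. Hence, for $N\geq N_0$, each factor is bounded by $CN^{-1}d(y_a,y_{a'})^{-1/q^2}$. Each graph has between $q/2$ and $q^2$ edges, and the average of $1/d$ on $Q\times Q$ is at most $C2^\ell$. H\"older's inequality thus gives $\EE|M_Q|^q\leq CN^{-q/2}2^\ell$. Summing over cells and scales,
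\[
\EE Y_i^q\leq CN^{-q/2}\sum_{\ell\geq0}2^{(3-\delta q)\ell}\leq CN^{-q/2}.\qedhere
\]
\end{proof}

\subsection{Proof of the Central Limit Theorem}
For a background $\rho$, let $\eta$ be the centred Gaussian field with covariance $C_\rho$. This operator is boundedly invertible on $\dot L^2$. Put
\[
\wick{E_K}(\eta)=\frac12\sum_{e_j\in\HH_K}\lambda_j^{-1}\pa{\brak{\eta,e_j}^2-\EE\brak{\eta,e_j}^2}.
\]
Suppose that $1+\beta C_\rho^{1/2}KC_\rho^{1/2}>0$. Diagonalising this operator, one finds
\begin{equation}\label{tilt}
\EE\,e^{-\beta\wick{E_K}(\eta)}=\dettwo(1+\beta C_\rho^{1/2}KC_\rho^{1/2})^{-1/2},
\end{equation}
and the law of $\eta$ weighted by $e^{-\beta\wick{E_K}}$ is Gaussian with precision $C_\rho^{-1}+\beta K$. For $\beta=-b<0$, the positivity condition says that $\brak{h,C_\rho h}<\norm h^2/b$ for all $h\in\HH_K\setminus\{0\}$.

The next lemma is the classical limit theorem for degenerate $U$-statistics \cite{dm}, in the form that we need.

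\begin{lem}\label{lem:limit}
Let $p_N\to p$, and let backgrounds $\rho^N_\pm$ converge uniformly to $\rho_\pm$. Under $\PP_{\rho^N}$, the pair $(\eta^N,U_K)$ converges in law to $(\eta,\wick{E_K}(\eta))$.
\end{lem}

\begin{proof}
For $s<s'<-1$, independence gives $\EE\norm{\eta^N}_{H^{s'}}^2\leq4\sup_x\norm{\delta_x}_{H^{s'}}^2$. So $\eta^N$ is tight in $H^s$, and Lindeberg's theorem identifies its limit. The contribution of the mode $e_j$ to $U_K$ is
\[
\frac1{2\lambda_j}\Big(\brak{\eta^N,e_j}^2-\frac1N\sum_i\brak{\delta_{x_i}-\rho^N_i,e_j}^2\Big).
\]
By the law of large numbers, finitely many such terms converge jointly with $\eta^N$. The summands defining $U_K$ are orthogonal, so the modes $j>n$ contribute a variable with second moment at most $C\sum_{j>n}\lambda_j^{-2}$. The same is true for $\wick{E_K}$, and we let $n\to\infty$.
\end{proof}

\begin{cor}\label{cor:stable}
Fix a background $\rho$ and let $p_N\to p$. Suppose that $\beta\geq0$, or that $\beta=-b$ and, for some $b'>b$ and all large $N$,
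\begin{equation}\label{stability}
L_{p_N,\rho}(h)\leq\frac{\norm h^2}{2b'},\qquad h\in\HH.
\end{equation}
Then $\limsup\EE_\rho e^{-r\beta U_G}<\infty$ for some $r>1$. For every bounded continuous $F$,
\[
\EE_\rho\big[F(\eta^N,U_G)e^{-\beta U_G}\big]\to\EE\big[F(\eta,\wick{E_G})e^{-\beta\wick{E_G}}\big],
\]
and the positivity condition for \eqref{tilt} holds with $K=G$.
\end{cor}

\begin{proof}
The bound is Proposition \ref{prop:bound} with $\phi=0$ and $rb<b'$. It gives uniform integrability, so Lemma \ref{lem:limit} gives the limit. Positivity follows by expanding \eqref{stability} to second order.
\end{proof}

Expanding $\delta_{x_i}=(\delta_{x_i}-\rho_i)+\rho_i$, and taking $p=p_N$ in \eqref{background}, we obtain the identity
\begin{equation}\label{splitting}
\frac1N\sum_{i<j}\sigma_i\sigma_jK(x_i,x_j)=U_K+\sqrt N\brak{K\bar\omega,\eta^N}+\frac N2\brak{\bar\omega,K\bar\omega}-T_K.
\end{equation}
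The remainder $T_K=\frac1N\sum_i\pa{K\rho_i(x_i)-\frac12\brak{\rho_i,K\rho_i}}$ is bounded. For a fixed background and convergent $p_N$, it converges in probability to a constant.

\begin{proof}[Proof of Theorem \ref{thm:clt}, except for its last sentence]
Take $\rho_\pm=1$. Then $\eta^N=\omega^N$, $U_G=H_N$, and $\eta$ is white noise. If $b<b'<b_*(p)$, then \eqref{stability} holds for large $N$, because $b_*$ is continuous. Statements (1)--(3) follow from Corollary \ref{cor:stable} and \eqref{tilt}.

If $b>b_*(p)$, choose a smooth $u\in\HH$ with $L_p(u)>\norm u^2/2b$, and let $\rho_\pm\propto e^{\pm u}$. By Jensen's inequality and \eqref{splitting},
\begin{align*}
\log Z_{\beta,N}&\geq b\,\EE_\rho H_N-\sum_i\int\rho_i\log\rho_i\\
&=N\Big(\frac b2\brak{\bar\omega,G\bar\omega}-\brak{u,\bar\omega}+L_{p_N}(u)\Big)+O(1)
\geq N\Big(L_{p_N}(u)-\frac{\norm u^2}{2b}\Big)+O(1).\qedhere
\end{align*}
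\end{proof}

We will verify bounds such as \eqref{stability} by means of the following compactness statement.

\begin{lem}\label{lem:growth}
Suppose that the functional
\[
\mathcal J(u)=p\log\int e^u+(1-p)\log\int e^{-u}-\frac{\norm u^2}{2b}
\]
satisfies $\mathcal J\leq C-c\norm u^2$ on $\HH$. Then it has a maximiser. Let $u_*$ be one, and let $S\ni u_*$ be a closed convex set containing no other. For each $r>0$ there is $c_r>0$ such that
\[
\mathcal J(u_*)-\mathcal J(u)\geq c_r\norm{u-u_*}^2\qquad\text{if }u\in S,\ \norm{u-u_*}\geq r.
\]
If the kernel of the Hessian at $u_*$ meets the closed span of $S-u_*$ only at $0$, then $c_r$ can be chosen independent of $r$.
\end{lem}

\begin{proof}
By the Moser--Trudinger inequality and Rellich's theorem, the logarithmic terms are smooth and weakly continuous, and their Hessians are compact. Hence a maximiser exists. A maximising sequence in $S$ converges weakly to $u_*$ with convergence of norms, and so strongly. Together with coercivity, this proves the first estimate. The Hessian at $u_*$ is non-positive and is a compact perturbation of $-1/b$. Under the last hypothesis it is therefore uniformly negative on that span, and Taylor's formula covers small $\norm{u-u_*}$.
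\end{proof}

\subsection{Maximisers of the Neutral Functional}\label{ssec:maximisers}
We return to $\T^2$, with coordinates $(x,y)$. Doubly periodic solutions of the sinh-Poisson equation in elliptic functions are well known \cite{abresch,ks,gc}. The point of the next statement is that it identifies the global maximisers.

\begin{prop}\label{prop:maximisers}
If $0<b\leq4\pi^2$, the only maximiser of $\F$ is $0$. In particular \eqref{sharp} holds, with equality only for constants. If $b=B(k)\in(4\pi^2,16\pi)$, the maximisers are the translates of $u_k$, and the kernel of the Hessian of $\F$ at $u_k$ is spanned by $\partial_xu_k$ and $\partial_yu_k$.
\end{prop}

\begin{proof}
Let $b<16\pi$, and let $u$ be a maximiser, which exists by \eqref{coercive}. Define $w$ by $2w=u+\text{const}$ and $\int e^{2w}=\int e^{-2w}$. The Euler--Lagrange equation is
\begin{equation}\label{sinh}
\Delta w+\mu\sinh w\cosh w=0,\qquad b=\mu\int\cosh2w,
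\end{equation}
with $\mu>0$. In particular every maximiser is real analytic. Put $\LL=\Delta+\mu\cosh2w$ and $Q=(0,1/2)^2$.

\emph{Step 1: functions of one variable.} Suppose that $u=u(x)$. If $b>4\pi^2$, then for small $t\neq0$
\[
\F(u+t\cos2\pi y)-\F(u)=t^2\Big(\frac14-\frac{\pi^2}b\Big)+O(t^4)>0,
\]
so $u$ is not a maximiser. If $b\leq4\pi^2$, the Lebedev--Milin inequality (see \cite{ops}) gives
\[
\Lambda(\pm u)\leq\sum_{n\geq1}n|\hat u_n|^2\leq\sum_{n\geq1}n^2|\hat u_n|^2=\frac{\norm u^2}{8\pi^2}.
\]
The second inequality is strict unless $u$ is a translate of $a\cos2\pi x$. In that case $\Lambda(\pm u)=\log I_0(a)<a^2/4$ for $a\neq0$, where $I_0$ is the modified Bessel function. So $\F(u)<0=\F(0)$ unless $u=0$. The same applies to functions of $y$. From now on we assume that $u$ depends on both variables.

\emph{Step 2: symmetry.} We use polarisation \cite{bs}. Let $R_t(x,y)=(2t-x,y)$ and $A_t=\{t<x<t+1/2\}$. Consider the function equal to $\max(u,u\circ R_t)$ on $A_t$ and to $\min(u,u\circ R_t)$ elsewhere. It has the same distribution and Dirichlet integral as $u$, so it is a maximiser, and hence analytic. If $u>u\circ R_t$ somewhere in $A_t$, it agrees with $u$ on an open set, and thus everywhere. Consequently $u-u\circ R_t$ does not change sign on $A_t$.

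After a translation, $\int u\sin2\pi x=0$ and $\int u\cos2\pi x\geq0$. Then
\[
\int_{A_t}(u-u\circ R_t)\sin2\pi(x-t)=-\sin(2\pi t)\int u\cos2\pi x.
\]
Taking $t=0$ shows that $u$ is even in $x$. Taking $0<t<1/2$ shows that $u_x(t,y)\leq0$.

Since $\LL w_x=0$, the strong maximum principle gives $w_x<0$ on the cylinder $A_0$. Thus $w_x$ is a principal Dirichlet eigenfunction of $\LL$ on $A_0$, and
\begin{equation}\label{simple}
\text{every periodic solution of $\LL v=0$ that is odd in $x$ is a multiple of $w_x$.}
\end{equation}
After a further translation, the same statements hold in $y$.

\emph{Step 3: separation of variables.} Let $\partial=\partial_x-\imm\partial_y$. Differentiating \eqref{sinh}, we find
\[
\LL(\partial^3w)=-6\mu\sinh(2w)\,\partial w\,\partial^2w-4\mu\cosh(2w)(\partial w)^3=2\LL\pa{(\partial w)^3}.
\]
Taking real parts, we see that
\[
J_1=w_{xxx}-3w_{xyy}-2w_x^3+6w_xw_y^2
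\]
solves $\LL J_1=0$. So does the function $J_2$ obtained by exchanging $x$ and $y$ in this expression. By \eqref{simple}, $J_1=\alpha_1w_x$ and $J_2=\alpha_2w_y$ for some constants $\alpha_1,\alpha_2$.

Define
\[
\Sigma=\cosh w\,w_{xy}-\sinh w\,w_xw_y.
\]
We have $w_{xxx}=-w_{xyy}-\mu\cosh(2w)w_x$ and $\nabla w\cdot\nabla(w_xw_y)=w_xw_y\Delta w+|\nabla w|^2w_{xy}$. These give
\begin{equation}\label{key}
\begin{aligned}
w_yJ_1+w_xJ_2+2\mu w_xw_y&=-4\nabla w\cdot\nabla w_{xy}+4w_xw_y\pa{|\nabla w|^2-\mu\sinh^2w}\\
&=-\frac{4\,\nabla w\cdot\nabla\Sigma}{\cosh w}.
\end{aligned}
\end{equation}
The left-hand side equals $(\alpha_1+\alpha_2+2\mu)w_xw_y$, and $w_xw_y>0$ in $Q$. The function $\Sigma$ is odd in each variable, so it vanishes on $\partial Q$ and has a critical point in $Q$. Hence $\alpha_1+\alpha_2+2\mu=0$, and $\Sigma$ is constant along the gradient lines of $w$. A gradient line starting in $Q$ stays in $Q$, because $\nabla w$ is tangent to $\partial Q$. It accumulates at critical points of $w$, which lie on $\partial Q$. We conclude that $\Sigma\equiv0$.

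Let $\theta=\arctan\sinh w$. Then $\theta_{xy}=\Sigma/\cosh^2w=0$, so $f=\theta_x$ depends only on $x$ and $g=\theta_y$ only on $y$. Both functions are negative on $(0,1/2)$ and vanish at its endpoints.

\emph{Step 4: integration.} With $W=\mu+f^2+g^2$, equation \eqref{sinh} becomes
\begin{equation}\label{theta}
f'+g'+W\tan\theta=0.
\end{equation}
We differentiate in $x$ or in $y$ and eliminate $\tan\theta$. On $Q$ this gives
\begin{equation}\label{twoeq}
\frac{f''}f+W+\frac{g'^2-f'^2}W=0,\qquad\frac{g''}g+W+\frac{f'^2-g'^2}W=0.
\end{equation}
In the sum of these equations the variables separate. Hence, for some constant $a$,
\[
f''=-(\mu+a)f-2f^3,\qquad g''=-(\mu-a)g-2g^3.
\]
Put $c_1=f'(0)^2$ and $c_2=g'(0)^2$, both positive. Letting $(x,y)\to0$ in \eqref{twoeq} gives $c_2-c_1=a\mu$. We can therefore define $\kappa>0$ and $k_1,k_2\in(0,1)$ by
\begin{gather*}
\kappa^4=(\mu+a)^2+4c_1=(\mu-a)^2+4c_2,\\
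\kappa^2(1-2k_1^2)=\mu+a,\qquad\kappa^2(1-2k_2^2)=\mu-a.
\end{gather*}
Then $f(x)=\kappa k_1\cn(\kappa x+\eK(k_1),k_1)$, and likewise for $g$ with $k_2$. The first positive zero of both functions is $1/2$, so
\begin{equation}\label{periods}
\kappa=4\eK(k_1)=4\eK(k_2).
\end{equation}
As $\eK'>0$, we get $k_1=k_2=k$, $a=0$ and $\mu=\kappa^2(1-2k^2)$. In particular $k<1/\sqrt2$. By \eqref{theta}, $\theta(1/4,1/4)=0$. Integrating $f$ and $g$ gives $\theta=\vartheta(x)+\vartheta(y)$. Thus $2w=u_k$, and $u=u_k$ because $\vartheta(x+1/2)=-\vartheta(x)$ makes the average of $u_k$ vanish.

By \eqref{theta}, $\operatorname{div}(\tan\theta\,\nabla\theta)=f^2+g^2-\mu\tan^2\theta$. Since $\cosh2w=1+2\tan^2\theta$, we obtain
\begin{equation}\label{valueb}
b=\mu+2\int(f^2+g^2)=\mu+4\kappa^2\Big(\frac\eE\eK-1+k^2\Big)=B(k).
\end{equation}
We have $B(0)=4\pi^2$, and Legendre's relation gives $B(1/\sqrt2)=16\pi$. The differentiation formulas for $\eK$ and $\eE$ give
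\begin{equation}\label{monotone}
\frac{dB}{d(k^2)}=\frac{16\,(\eE-(1-k^2)\eK)(2\eE-\eK)}{k^2(1-k^2)}>0,
\end{equation}
because $\eE>(1-k^2)\eK>\eK/2$. So a maximiser depending on both variables forces $b>4\pi^2$, and it is a translate of the unique $u_k$ with $B(k)=b$. With Step 1, this proves the classification.

\emph{Step 5: non-degeneracy.} Let $\rho_\pm\propto e^{\pm u_k}$. The Hessian has kernel $\{v\in\HH:-\Delta v=bC_\rho v\}$, which contains $\partial_xu_k$ and $\partial_yu_k$ and is invariant under the two reflections. An element that is odd in $x$ or in $y$ solves $\LL v=0$, and is covered by \eqref{simple}.

Let then $v$ be even in both variables. Add a constant so that $\brak{v,\rho_-}=-\brak{v,\rho_+}=:\ell$. The pair $w_t=w+tv/2$, $\mu_t=\mu(1+t\ell)$ satisfies both relations in \eqref{sinh}, with the same $b$, up to errors $O(t^2)$ in every $C^m$ norm. The differential identities of Step 3 therefore hold for it up to $O(t^2)$. We denote derivatives at $t=0$ by a dot.

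The function $J_1-\alpha_1w_x$ vanishes at $t=0$. Its derivative in $t$ is thus in the kernel of $\LL$, and it is odd in $x$, so it is a multiple of $w_x$. The same holds for $J_2$ and $w_y$. Differentiating \eqref{key}, we find that $\nabla w\cdot\nabla\dot\Sigma$ is a constant multiple of $\cosh w\,w_xw_y$. The argument of Step 3 gives $\dot\Sigma=0$. Hence $\dot f$ depends only on $x$ and $\dot g$ only on $y$.

It follows that $f+t\dot f$ and $g+t\dot g$ satisfy \eqref{twoeq} up to $O(t^2)$, locally uniformly in $Q$. They therefore satisfy the two ordinary differential equations and the relation $c_2-c_1=a\mu$ to the same order, with $a=t\dot a$. By smooth dependence on the data, they agree up to $O(t^2)$ with the solutions of Step 4, for parameters $\kappa,k_1,k_2$ depending smoothly on $t$. They vanish at $1/2$, where the zeros of $f$ and $g$ are simple, so \eqref{periods} holds to first order. Since $\eK'>0$, we get $\dot k_1=\dot k_2=\dot k$ and $\dot a=0$. Now \eqref{valueb} gives $0=\dot b=B'(k)\dot k$, so $\dot k=0$ by \eqref{monotone}. Hence $\dot\mu$, $\dot f$ and $\dot g$ vanish, and \eqref{theta} gives $v=0$.
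\end{proof}

We also need a quantitative form of \eqref{sharp}. Put $\lambda=4\pi^2$, and decompose $u=\phi+h$ with $\phi=\Pi u$. Up to a translation, $\phi$ equals
\[
\phi_a=a_1\cos2\pi x+a_2\cos2\pi y,\qquad a_1,a_2\geq0.
\]

\begin{lem}\label{lem:quartic}
Let $b=\lambda$ and $R(u)=\min(\norm\phi^4,\norm\phi^2)+\norm h^2$. Then, for all $u\in\HH$,
\[
\F(u)\leq-cR(u),\qquad|\Lambda(u)-\Lambda(-u)|\leq CR(u).
\]
Moreover $\F(\phi_a)=-(a_1^4+a_2^4)/64+O(|a|^6)$.
\end{lem}

\begin{proof}
Outside any neighbourhood of $0$, $R(u)$ is comparable to $\norm u^2$. There both bounds follow from Proposition \ref{prop:maximisers}, Lemma \ref{lem:growth} and \eqref{onofri}.

Near $0$ we expand $\Lambda$ in the cumulants $\kappa_j(u)$ of $u$ under Lebesgue measure. We have $\kappa_3(\phi)=0$ and $\kappa_4(\phi)=-\frac38(a_1^4+a_2^4)$. Also $\int h^2\leq\norm h^2/2\lambda$, since the second eigenvalue is $2\lambda$. Hence
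\begin{align*}
\F(u)&=\frac{\kappa_2(u)}2-\frac{\norm u^2}{2\lambda}+\frac{\kappa_4(u)}{24}+O(\norm u^6)\\
&\leq-\frac{\norm h^2}{4\lambda}-\frac{a_1^4+a_2^4}{64}+C\norm u^3\norm h+C\norm u^6.
\end{align*}
Similarly, $|\Lambda(u)-\Lambda(-u)|\leq C\norm u^2\norm h+C\norm u^5$. Young's inequality gives both bounds, and the case $h=0$ gives the expansion of $\F(\phi_a)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:clt}]
We have $L_p(u)=L_{1/2}(u)+(p-\frac12)(\Lambda(u)-\Lambda(-u))$. By Lemma \ref{lem:quartic}, $L_p(u)\leq\norm u^2/2\lambda$ when $|p-\frac12|\leq c/C$. With \eqref{bstarbounds}, this gives $b_*(p)=4\pi^2$ for these $p$. Convexity of $1/b_*$ then gives $b_*(p)>8\pi$ for $0<p<1$.
\end{proof}

\subsection{The Transition and the Condensed Phase}
We now prove Theorem \ref{thm:neutral}. Part (a) is contained in Theorem \ref{thm:clt}. For (d), let the $n=N/2$ positive vortices gather at a point, away from the negative ones. The Gibbs weight is then comparable to a homogeneous function of degree $-b(n-1)/8\pi$ in the $2(n-1)$ relative coordinates. Such a function is not integrable at the origin if $b\geq16\pi$.

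Let now $\lambda\leq b<16\pi$. Take $K=G(1-\Pi)$, and let $H_N^\perp$ be the Hamiltonian with kernel $K$. Then $H_N=H_N^\perp+\frac1{2\lambda}\norm{\Pi\omega^N}_{L^2}^2-\frac2\lambda$. Let $d\phi$ be the volume induced by $\norm\cdot$ on the four dimensional space $\Pi\HH$. Gaussian integration gives
\begin{equation}\label{hs}
e^{bH_N}=e^{-2b/\lambda}\Big(\frac N{2\pi b}\Big)^2\int\W\,d\phi,\qquad
\W=e^{-\frac N{2b}\norm\phi^2+\sqrt N\brak{\phi,\omega^N}+bH_N^\perp}.
\end{equation}
Consider the probability proportional to $\W\,dx^Nd\phi$. Under it, the positions have law $\nu_{\beta,N}$, and
\begin{equation}\label{auxiliary}
\phi=\frac b{\lambda\sqrt N}\Pi\omega^N+O_\PP(N^{-1/2}).
\end{equation}
By \eqref{negbound} and \eqref{coercive}, $\int e^{bH_N^\perp}dx^N\leq e^{CN}$. Also $|\brak{\phi,\omega^N}|\leq C\sqrt N\norm\phi$. Hence, for some large $M$,
\[
\int\W\,dx^N\leq e^{-N\norm\phi^2/4b}\qquad\text{if }\norm\phi\geq M.
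\]
This region contributes $O(e^{-cN})$, which is negligible in what follows. For $\norm\phi\leq M$, the constants in Proposition \ref{prop:bound} are uniform.

\begin{proof}[Proof of Theorem \ref{thm:neutral}(b)]
Choose $b'>\lambda$ so that $\frac1{2\lambda}-\frac1{2b'}$ is smaller than the constant $c$ of Lemma \ref{lem:quartic}. That lemma and \eqref{negbound}, with the uniform background, give for each fixed $b_1\in[\lambda,b')$
\begin{equation}\label{critdom}
e^{-\frac N{2\lambda}\norm\phi^2}\int e^{\sqrt N\brak{\phi,\omega^N}+b_1H_N^\perp}dx^N\leq Ce^{-cN\norm\phi^4},\qquad\norm\phi\leq M.
\end{equation}
Put $\phi=N^{-1/4}\zeta$, with $\zeta$ fixed, and $\rho_\pm=e^{\pm\phi}/\int e^{\pm\phi}$. Then
\[
\W\,dx^N=e^{N\F(\phi)}e^{\lambda H_N^\perp}d\PP_\rho.
\]
By Lemma \ref{lem:quartic}, $N\F(\phi)\to-(|z_1|^4+|z_2|^4)/4$, where $z_1,z_2$ are the Fourier coefficients of $\zeta$.

The backgrounds converge uniformly to $1$. Since $\bar\omega=\sinh\phi/\int e^\phi$, we have $(1-\Pi)\bar\omega=O(N^{-3/4})$ uniformly. By \eqref{splitting}, $H_N^\perp-U_K\to0$ in probability. Likewise $(1-\Pi)(\omega^N-\eta^N)\to0$. Estimate \eqref{critdom} with $b_1>\lambda$ shows that $e^{\lambda H_N^\perp}$ is uniformly integrable under $\PP_\rho$. Lemma \ref{lem:limit} thus gives, for bounded continuous $F$,
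\[
\int F(\zeta,(1-\Pi)\omega^N)\,\W\,dx^N\to e^{-(|z_1|^4+|z_2|^4)/4}\,\EE\big[F(\zeta,(1-\Pi)\eta)e^{\lambda\wick{E_K}(\eta)}\big],
\]
where $\eta$ is white noise. Estimate \eqref{critdom} with $b_1=\lambda$ allows us to integrate this limit in $\zeta$. The convergence in law now follows from \eqref{auxiliary} and \eqref{tilt}. The constant in the limit of $Z_{\beta,N}/N$ follows from \eqref{hs}, since $d\phi=N^{-1}(2\lambda)^2d^2z_1d^2z_2$ and $\int_\C e^{-|z|^4/4}d^2z=\pi^{3/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neutral}(c)]
Write $\phi=\phi_a(\cdot-c)$ with $a\in(0,\infty)^2$ and $c\in\T^2$, and translate all vortices by $-c$. This does not change the recentred field $\omega^N(\cdot+c_N)$. The translated positions and $a$ have joint law proportional to $a_1a_2\,\W\,dx^Nda$, where now $\phi=\phi_a$.

Take the background $\rho_\pm\propto e^{\pm u_k}$, so that $u_k=bG\bar\omega$. By the monotonicity in Step 2 of Proposition \ref{prop:maximisers}, $\Pi u_k=\phi_{a^*}$ with $a_1^*,a_2^*>0$. Put $a=a^*+t/\sqrt N$. From \eqref{splitting} we obtain
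\begin{equation}\label{condweight}
\W\,dx^N=e^{N\F(u_k)}\exp\Big(-\frac{\norm{\phi_t}^2}{2b}+\brak{\phi_t,\eta^N}+bU_K-bT_K\Big)d\PP_\rho.
\end{equation}

The convex set $S=\{u\in\HH:\Pi u=\phi_a,\ a_1,a_2\geq0\}$ contains no translate of $u_k$ other than $u_k$. No non-zero combination of $\partial_xu_k$ and $\partial_yu_k$ lies in $V$. Proposition \ref{prop:maximisers} and Lemma \ref{lem:growth} therefore give
\begin{equation}\label{condstab}
L_{1/2,\rho}(v)-\frac{\norm v^2}{2b}=\F(u_k+v)-\F(u_k)\leq-c\norm v^2\qquad\text{if }u_k+v\in S.
\end{equation}
We insert this in \eqref{negbound}, with $b'>b$ close to $b$. For each fixed $b_1\in[b,b')$, and for $a\in(0,\infty)^2$ with $\norm{\phi_a}\leq M$, we get
\[
e^{-\norm{\phi_t}^2/2b}\,\EE_\rho\,e^{\brak{\phi_t,\eta^N}+b_1U_K}\leq Ce^{-c|t|^2}.
\]
For fixed $t$, this bound at $rt$ and $b_1=rb$, with $r>1$ close to $1$, shows that the exponential in \eqref{condweight} is uniformly integrable. With $b_1=b$ it gives domination in $t$.

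We may thus apply Lemma \ref{lem:limit} and integrate in $t\in\R^2$. Since $da=dt/N$, \eqref{hs} gives the asymptotics of $Z_{\beta,N}$. The Gaussian integral in $t$ restores the two cosine modes in the kernel. Hence $\eta^N$ converges in law to the Gaussian field $\xi$ with precision $C_\rho^{-1}-bG_0$, where $G_0$ is $G$ without the modes $\sin2\pi x$ and $\sin2\pi y$. This operator is positive by \eqref{condstab}.

It remains to recentre. The translated vorticity is $\sqrt N\bar\omega+\eta^N$, so its centre $d_N$ is $O_\PP(N^{-1/2})$. Since $\eta^N$ is tight in $H^{s'}$ for $s<s'<-1$, the field in the statement equals
\[
\eta^N+\sqrt N\,d_N\cdot\nabla\bar\omega+o_\PP(1)\qquad\text{in }H^s.
\]
Its two sine coefficients vanish. It therefore converges to $P\xi$, where $P$ is the projection that cancels these coefficients along $\partial_x\bar\omega$ and $\partial_y\bar\omega$.

Let $\mathcal A=C_\rho^{-1}-bG$. We have $\nabla\bar\omega=C_\rho\nabla u_k$ and $bG\nabla\bar\omega=\nabla u_k$, so $\mathcal A\nabla\bar\omega=0$. Consequently
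\[
\brak{f,(C_\rho^{-1}-bG_0)f}=\brak{Pf,\mathcal APf}+\frac{2b}\lambda\pa{\brak{f,\sin2\pi x}^2+\brak{f,\sin2\pi y}^2}.
\]
The last term depends only on $(1-P)f$. Hence $P\xi$ has precision $\mathcal A$ on $V$.
\end{proof}

\section{The Case of the 2-dimensional Sphere}\label{sec:sphere}

On the sphere of area $1$ the first eigenvalue is $8\pi$, so $\mu_\beta$ exists exactly for $\beta>-8\pi$. We define $H_N$ and $\omega^N$ by \eqref{hamiltonian}.

\begin{thm}\label{thm:sphere}
On $\S^2$, for any choice of signs, statements (1)--(3) of Theorem \ref{thm:clt} hold for all $\beta>-8\pi$. If $\beta<-8\pi$, then $\liminf N^{-1}\log Z_{\beta,N}>0$.
\end{thm}

\begin{proof}
Onofri's inequality \cite{onofri} is \eqref{onofri} on $\S^2$, so $b_*(p)\geq8\pi$. Testing with the first eigenfunctions gives $b_*(p)\leq8\pi$. Thus $b_*\equiv8\pi$. The proof of Theorem \ref{thm:clt} applies along any subsequence on which $p_N$ converges, and the limits do not depend on $p$.
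\end{proof}

For one species, this is closely related to a result on the planar gas announced by Wang and Zhao, as reported in \cite{drg}.

\section{The Case of a Bounded Domain}\label{sec:domain}

Let $G(x,y)=-\frac1{2\pi}\log|x-y|+g(x,y)$ be the Dirichlet Green function of $D$. By the maximum principle, $\frac1{2\pi}\log d(x,\partial D)\leq g(x,x)\leq C$. The Hamiltonian and the vorticity are now
\[
H_N=\frac1N\sum_{i<j}\sigma_i\sigma_jG(x_i,x_j)+\frac1{2N}\sum_ig(x_i,x_i),\qquad\omega^N=\frac1{\sqrt N}\sum_i\sigma_i\delta_{x_i}.
\]
We fix a rational $p$, and let $N\to\infty$ with $p_N=p$. For $\beta\neq0$ and $u\in H_0^1(D)$, put
\[
\mathcal J(u)=p\log\int e^u+(1-p)\log\int e^{-u}+\frac{\norm u^2}{2\beta}.
\]
Define $b_*(D)$ by \eqref{bstar} with $p=1/2$. Then $b_*(D)\geq8\pi$. Indeed, let $u\in C_c^\infty(D)$. A level curve of $u$ at a non-zero regular value, dividing $D$ into parts of area $t$ and $1-t$, has squared length at least $4\pi t(1-t)$. This is the isoperimetric profile of the sphere. Symmetric rearrangement onto $\S^2$ and Onofri's inequality therefore give \eqref{onofri} on $H_0^1(D)$.

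\begin{thm}\label{thm:domain}
Assume one of the following:
\begin{enumerate}
\item[(i)] $\beta>0$, $p$ is arbitrary, and $u_*$ is the minimiser of $\mathcal J$;
\item[(ii)] $-b_*(D)<\beta<0$, $p=1/2$, and $u_*=0$;
\item[(iii)] $-8\pi<\beta<0$, $p\in\{0,1\}$, and $u_*$ is the maximiser of $\mathcal J$.
\end{enumerate}
Let $\rho_\pm=e^{\pm u_*}/\int e^{\pm u_*}$, $p_+=p$, $p_-=1-p$, and
\[
T=\frac12\sum_\pm p_\pm\Big(\int g(x,x)\rho_\pm(x)\,dx-\brak{\rho_\pm,G\rho_\pm}\Big).
\]
Then
\[
e^{-N\mathcal J(u_*)}Z_{\beta,N}\to e^{-\beta T}\dettwo(1+\beta C_\rho^{1/2}GC_\rho^{1/2})^{-1/2}.
\]
Under $\nu_{\beta,N}$, the field $\omega^N-\sqrt N\bar\omega$ converges in law to the Gaussian field $\omega$ with precision $C_\rho^{-1}+\beta G$. If $p=1/2$, then $\bar\omega=0$ and, jointly, $H_N-T$ converges in law to $\wick{E_G}(\omega)$.
\end{thm}

\begin{proof}
In case (i), $\mathcal J$ is strictly convex and coercive, so $u_*$ exists and is unique. It vanishes if $p=1/2$. In case (ii), \eqref{stability} holds by the definition of $b_*(D)$.

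In case (iii) we may take $p=1$, and $-\mathcal J$ is coercive by \eqref{onofri}. We use a theorem of Suzuki \cite{suzuki}, extended to multiply connected domains by Bartolucci and Lin \cite{bl}. It states that for $0<b<8\pi$ the problem
\[
-\Delta u=\frac{b\,e^u}{\int e^u},\qquad u|_{\partial D}=0,
\]
has exactly one solution, and that the linearisation at this solution has trivial kernel. Lemma \ref{lem:growth} with $S=\HH$ then gives
\[
L_{p,\rho}(h)-\frac{\norm h^2}{2b}=\mathcal J(u_*+h)-\mathcal J(u_*)\leq-c\norm h^2,
\]
which is \eqref{stability}.

In all three cases $u_*=-\beta G\bar\omega$, and $u_*$ is smooth up to the boundary. By \eqref{splitting},
\[
e^{-\beta H_N}dx^N=e^{N\mathcal J(u_*)}e^{-\beta U_G-\beta T_N}d\PP_\rho,\qquad T_N=\frac1{2N}\sum_ig(x_i,x_i)-T_G.
\]
The law of large numbers gives $T_N\to T$ in probability. For every real $r$, the bounds on $g$ give $\int e^{rg(x,x)/N}\rho_\pm\leq1+C_r/N$ for large $N$. Hence $\limsup\EE_\rho e^{rT_N}<\infty$. By H\"older's inequality and Corollary \ref{cor:stable}, the weight $e^{-\beta U_G-\beta T_N}$ is uniformly integrable. Since $\eta^N=\omega^N-\sqrt N\bar\omega$, the claims follow from Lemma \ref{lem:limit} and \eqref{tilt}. When $p=1/2$ we also use that $H_N=U_G+T_N$.
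\end{proof}

Neither negative range can be enlarged beyond its endpoint. In case (ii), the Jensen bound used for Theorem \ref{thm:clt} shows that $Z_{\beta,N}$ grows at least exponentially for $\beta<-b_*(D)$. In case (iii), $Z_{\beta,N}=\infty$ for $\beta\leq-8\pi$, by the scaling argument of Theorem \ref{thm:neutral}(d).

In the neutral case, $T=\frac12\pa{\int g(x,x)\,dx-\iint G}$ is the mean of $H_N$ at $\beta=0$. Our constants differ from those printed in the arXiv version of \cite{gr}.

\section{Concluding Remarks: Mean Field Theory and the Remaining Thresholds}\label{sec:meanfield}

The profiles $\bar\omega$ are the mean field limits studied in \cite{clmp,kiessling,bodineau}. Case (iii) of Theorem \ref{thm:domain} gives the fluctuations around the one-species limit of \cite{clmp,kiessling}, at every negative temperature at which that ensemble exists.

On the torus, \eqref{sinh} is the equation of Montgomery and Joyce \cite{mj}. Proposition \ref{prop:maximisers} shows that the neutral system has a continuous transition at $b=4\pi^2$, with $k^2\sim2(b/4\pi^2-1)$, and that it always selects the diagonal dipole rather than a parallel flow. In terms of the coupling $b/2$ of each species, the threshold is $2\pi^2$. This is the number quoted as an upper bound in \cite[Section 3]{grotto}.

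We have computed $b_*(p)$ on $\T^2$ only for $p$ near $1/2$, while $b_*(0)=b_*(1)=8\pi$ follows from \eqref{onofri}. For the other values, convexity and \eqref{bstarbounds} give
\[
\max\Big(\frac1{4\pi^2},\frac p{8\pi}\Big)\leq\frac1{b_*(p)}\leq\frac{2p-1}{8\pi}+\frac{1-p}{2\pi^2},\qquad\frac12\leq p\leq1.
\]
We conjecture that the first inequality is an equality. By convexity it would be enough to prove this at $p=2/\pi$. For $p\neq1/2$ the Euler--Lagrange equation contains an additional constant term, the functions $J_1,J_2$ are no longer in the kernel of its linearisation, and the argument of Section \ref{ssec:maximisers} does not apply. We have also not treated the behaviour at and beyond the threshold, except for the neutral ensemble on $\T^2$.

\end{document}
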